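\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{On Two-Soliton Solutions and Complete Integrability of Coupled KdV and KP Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudryashov showed that multi-soliton solutions with proportional components do not prove the integrability of a coupled system. We show that two-soliton solutions with free polarizations do. For an irreducible system $U_t+U_{xxx}+3(U^2)_x=0$ with any number of components, any quadratic map $U^2$ and at least one KdV soliton, a single generic two-soliton solution that is rational in the exponentials forces the Jordan identity. It therefore implies all $N$-soliton solutions and higher symmetries. No bilinear form is assumed, and one soliton is not enough. For coupled KP systems the same test is equivalent to associativity. The three systems by Wazwaz fail the test.
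\end{abstract}

\section{Introduction}

In the note \cite{Kud} Kudryashov examined three systems which Wazwaz \cite{Waz1,Waz2} had declared completely integrable because of their multi-soliton solutions. They are the coupled Korteweg--de Vries (KdV) system
\begin{equation}\begin{gathered}\label{W1}
u_t+u_{xxx}=\tfrac32(uv+vw)_x,\\
v_t+v_{xxx}+3(wu)_x=0,\qquad w_t+w_{xxx}+3(uv)_x=0,
\end{gathered}\end{equation}
its Kadomtsev--Petviashvili (KP) extension
\begin{equation}\begin{gathered}\label{W2}
\bigl(u_t+u_{xxx}-\tfrac32(uv+vw)_x\bigr)_x+u_{yy}=0,\\
\bigl(v_t+v_{xxx}+3(wu)_x\bigr)_x+v_{yy}=0,\\
\bigl(w_t+w_{xxx}+3(uv)_x\bigr)_x+w_{yy}=0,
\end{gathered}\end{equation}
and the system
\begin{equation}\label{W3}
u_t+6\alpha uu_x-6vv_x+\alpha u_{xxx}=0,\qquad
v_t+3\alpha uv_x+\alpha v_{xxx}=0,
\end{equation}
where $\alpha\neq0$. Kudryashov observed that the ansatz by Wazwaz makes all components proportional. It reduces each system to a scalar equation and so cannot establish integrability. He did not decide whether the systems are integrable, or which multi-soliton solutions would give a valid proof.

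We consider the second question for all systems
\begin{equation}\label{KdV}
U_t+U_{xxx}+3(U^2)_x=0
\end{equation}
and
\begin{equation}\label{KP}
\bigl(U_t+U_{xxx}+3(U^2)_x\bigr)_x+U_{yy}=0,
\end{equation}
where $U$ takes values in $A=\C^m$ and $U\mapsto U^2$ is any homogeneous quadratic map of $A$ into itself. Systems \eqref{W1} and \eqref{W2} have this form. The quadratic map defines a commutative product $ab$ on $A$, in general nonassociative. We write $L_ab=ab$. An \emph{idempotent} is a vector $e\neq0$ with $e^2=e$. Every solution $q(x,t)$ of the scalar equation then gives a solution $U=qe$, and this is the reduction described in \cite{Kud}. The system is \emph{irreducible} if $A$ is simple, so that no linear change of variables exhibits a closed subsystem.

Two lines of earlier work are relevant. The first concerns symmetries. Svinolupov \cite{Svi1} (see also \cite[Theorem 1]{SS}) proved that \eqref{KdV} has a polynomial symmetry $U_\tau=\partial_x^nU+\dots$ of order $n\ge5$ if and only if $A$ is a \emph{Jordan algebra}, that is,
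\begin{equation}\label{Jordan}
a^2(ab)=a(a^2b)\qquad\text{for all }a,b\in A.
\end{equation}
We understand complete integrability of \eqref{KdV} in this sense.

The second concerns the Hirota method \cite{Hir}. Hietarinta used three-soliton solutions as a practical test \cite{Hie1}, and two-soliton solutions for certain complex equations \cite{Hie4}. He noted that Hirota integrability agrees with the other notions in all known cases \cite{Hie}. Zarmi \cite{Zar} asked for general conditions under which one- and two-soliton solutions ensure integrability and $N$-soliton solutions. Recently Shi proved that for one bilinear equation $P(D)f\cdot f=0$ with irreducible $P$ the three-soliton condition implies all $N$-soliton conditions \cite{Shi2}, while for reducible $P$ this can fail \cite{Shi1}. These theorems start from a given bilinear form with one unknown function, so they do not cover the classes \eqref{KdV} and \eqref{KP}.

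Our aim is to prove that in these classes two solitons with free polarizations decide integrability, for any number of components and without a bilinear form. We need only a nondegeneracy condition, which holds for every irreducible system with a solution $qe$ as above. This answers Zarmi's question for such systems. To our knowledge, the Jordan identity has not been derived before from the existence of soliton solutions.

In section 2 we formulate the test and prove the criterion for \eqref{KdV}. In section 3 we treat \eqref{KP} and the systems \eqref{W1}--\eqref{W3}. In section 4 we give examples which show the role of each assumption, and we state the resulting rule.

\section{Two-soliton test for the proof of complete integrability}

Take wave numbers $k_i>0$ and \emph{polarizations} $a_i\in A$, and put $z_i=\exp(k_ix-k_i^3t)$ for $i=1,\dots,N$. As in \cite{Ros}, we look for a solution of \eqref{KdV} as a formal series in the independent variables $z_i$,
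\begin{equation}\label{series}
U=\sum_{\mathbf n\neq0}U_{\mathbf n}z^{\mathbf n}=a_1z_1+\dots+a_Nz_N+\text{higher terms}.
\end{equation}
With $K=\sum n_ik_i$, substitution gives
\begin{equation}\label{rec}
\Bigl(K^3-\sum n_ik_i^3\Bigr)U_{\mathbf n}=-3K\sum_{\mathbf n'+\mathbf n''=\mathbf n}U_{\mathbf n'}U_{\mathbf n''}.
\end{equation}
The factor on the left is positive for $|\mathbf n|\ge2$, so the series exists and is unique. We call it \emph{rational} if $QU$ is a polynomial in the $z_i$ for some scalar polynomial $Q\neq0$.

\medskip
\noindent\textbf{Definition.} A system \emph{passes the $N$-soliton test} if \eqref{series} is rational for all $k_i>0$ and all $a_i\in A$.
\medskip

A terminating Hirota expansion gives a rational series, whatever bilinear form is used. The number $N$ counts exponentials: one polarization may describe several pulses with a common velocity. We do not require the solutions to be real or nonsingular. The ansatz by Wazwaz checks only the case in which all $a_i$ are multiples of one idempotent.

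Our nondegeneracy condition is
\begin{equation}\label{H}
\text{no proper ideal of $A$ contains all idempotents of $A$.}\tag{H}
\end{equation}
It holds if $A$ is simple and has an idempotent. It also holds if $A$ has a unit.

\begin{theorem}\label{T1}
Under condition \eqref{H} the following properties of system \eqref{KdV} are equivalent:
\begin{enumerate}
\item[(a)] it passes the two-soliton test;
\item[(b)] it passes the $N$-soliton test for every $N$;
\item[(c)] $A$ is a Jordan algebra;
\item[(d)] it has a polynomial symmetry $U_\tau=\partial_x^nU+\dots$ of order $n\ge5$.
\end{enumerate}
\end{theorem}

The equivalence of (c) and (d) is Svinolupov's theorem, and (b) trivially implies (a). The main point is that (a) implies (c). We prove this first, and then we show that (c) implies (b).

Let us begin with the dependence on parameters.

\begin{lemma}\label{L1}
Let $H$ be a power series in $z_1,\dots,z_N$ whose coefficients are rational functions of $s_1,\dots,s_l$ over a field $\mathbb F\subset\C$. Suppose that $H$ is rational at one point $s$ whose coordinates are algebraically independent over $\mathbb F$. Then $QH=P$ for some polynomials $Q\ne0$ and $P$ in $z$ and $s$.

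A relation of this kind is inherited by the coefficients of a Taylor expansion of $H$ in any one variable $z_i$ or $s_i-\mathrm{const}$. In particular, $H$ is rational at every point where its coefficients are regular.
\end{lemma}

\begin{proof}
For fixed degrees, $QH=P$ is a linear system for the finitely many coefficients of $Q$ and $P$. At the given point its entries lie in a field isomorphic to $\mathbb F(s_1,\dots,s_l)$. Hence it has a nonzero solution over this field, and we clear denominators.

Let $H=\sum H_j\tau^j$ be one of the expansions. Any power of $\tau$ dividing $Q$ also divides $P$. So we may assume that $Q=Q_0+Q_1\tau+\dots$ with $Q_0\neq0$. Then $Q_0H_j=P_j-Q_1H_{j-1}-\dots-Q_jH_0$, and by induction $Q_0^{j+1}H_j$ is a polynomial. For the last assertion we fix the parameters one at a time.
\end{proof}

Thus the test is decided by a single solution. It is enough to take wave numbers and coordinates of polarizations that are algebraically independent over the field generated by the coefficients of the system. We call such parameters \emph{generic}.

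Now let $N=2$, $k_1=1$, $k_2=p$, $a_1=a$ and $a_2=b$. From \eqref{rec} we obtain
\begin{equation*}\begin{gathered}
U_{20}=-a^2,\qquad U_{11}=-\frac{2ab}{p},\qquad U_{02}=-\frac{b^2}{p^2},\\
U_{21}=\frac{2+p}{p(1+p)^2}\bigl[p\,a^2b+2a(ab)\bigr],\qquad
U_{12}=\frac{1+2p}{p^3(1+p)^2}\bigl[ab^2+2p\,b(ab)\bigr],
\end{gathered}\end{equation*}
and
\begin{equation}\label{U22}
U_{22}=-\frac{S}{p^2+3p+1},\qquad S=2U_{20}U_{02}+U_{11}^2+2aU_{12}+2bU_{21}.
\end{equation}
The denominator vanishes at $p_\pm=(-3\pm\sqrt5)/2$. To write the value of $S$ there, we introduce
\[
J(a,b,c;d)=(ab)(cd)+(bc)(ad)+(ca)(bd)-c((ab)d)-a((bc)d)-b((ca)d).
\]
This map is symmetric in $a,b,c$. It is the full linearization of \eqref{Jordan}, so $A$ is a Jordan algebra exactly when $J=0$.

At $p=p_\pm$ we have $(1+p)^2=-p$, $1+2p=p^2(2+p)$ and $p(2+p)=-(1+p)$. Therefore
\begin{equation}\begin{split}\label{res}
\tfrac12p^2S={}&a^2b^2+2(ab)^2+(1+p)\bigl[b(a^2b)+2a(b(ab))\bigr]\\
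&-(2+p)\bigl[a(ab^2)+2b(a(ab))\bigr]\\
={}&(2+p)\,J(b,b,a;a)-(1+p)\,J(a,a,b;b).
\end{split}\end{equation}
So $U_{22}$ is regular at both $p_+$ and $p_-$ if and only if
\begin{equation}\label{JJ}
J(a,a,b;b)=J(b,b,a;a)=0.
\end{equation}

It is a familiar idea that additional conservation laws or symmetries force such resonant terms to vanish \cite{ZS,MN}. Here we must deduce the vanishing from rationality alone. This is not automatic: the test involves only $p>0$, and a rational series can have poles at $p_\pm$ (see Example 3). We exclude the poles by comparing the behaviour of the solution on the two sides of a soliton.

Put $z=z_1$, $\vartheta=z\,d/dz$ and
\begin{equation}\label{q}
q=\frac{2z}{(1+z)^2},\qquad\text{so that}\qquad \vartheta^2q-q+3q^2=0.
\end{equation}
For a rational vector function $W(z)$ let $\deg W$ be its order of growth at $z=\infty$, with $\deg0=-\infty$. For instance, $\deg q=-1$. We say that a power series in $z$ over $\C(s)$ is \emph{regular at $s_0$} if all its coefficients are.

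\begin{lemma}\label{L2}
Let $\Delta$ be a monic polynomial over $\C[s]$. Let $\mathcal M$ be a differential operator in $\vartheta$, of lower order than $\Delta(\vartheta)$, whose coefficients are linear combinations of $q,\vartheta q,\vartheta^2q$ with matrices over $\C[s]$. Let $W$ and $h$ be vector power series in $z$, rational over $\C(s)$, such that $W\ne0$, $h$ has no finite poles except $z=-1$, and
\[
\Delta(\vartheta)W+\mathcal MW=h.
\]
Then:
\begin{enumerate}
\item[(i)] $W$ has no finite poles except $z=-1$;
\item[(ii)] either $\deg W\le\deg h$, or $\Delta(\deg W)=0$ identically in $s$;
\item[(iii)] if $h$ is regular at $s_0$ and $\Delta(n)\neq0$ at $s=s_0$ for all integers $n\le\deg W$, then $W$ is regular at $s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a pole $z\neq0,-1$ of $W$, the highest derivative would have a pole that no other term can cancel. There is no pole at $z=0$. This proves (i).

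The coefficients of $\mathcal M$ are $O(1/z)$ at infinity. So if $W=wz^n+O(z^{n-1})$ with $w\ne0$, then
\begin{equation}\label{inf}
\Delta(\vartheta)W+\mathcal MW=\Delta(n)\,wz^n+O(z^{n-1}).
\end{equation}
This proves (ii).

By (i), $W$ is a polynomial in $z$ over $\C(s)$ divided by a power of $1+z$. Suppose that $W$ is not regular at $s_0$. Then for some $l\ge1$ the value of $(s-s_0)^lW$ at $s_0$ is a nonzero rational function $W^*$, and $\deg W^*\le\deg W$. Since $h$ is regular, $W^*$ solves the homogeneous equation at $s=s_0$. By \eqref{inf}, $\Delta(\deg W^*)=0$ at $s_0$, which is a contradiction.
\end{proof}

The next statement does not use condition \eqref{H}.

\begin{proposition}\label{P1}
Suppose that \eqref{KdV} passes the two-soliton test. Then every idempotent $e$ satisfies
\begin{equation}\label{Peirce}
L_e(2L_e-1)(L_e-1)=0.
\end{equation}
The sum $I$ of the subspaces $eA$ over all idempotents is an ideal, and $J$ vanishes whenever one of its four arguments lies in $I$.
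\end{proposition}

\begin{proof}
Fix an idempotent $e$, arbitrary vectors $b,d$, and a vector $c$ with $ec=c$ or $ec=c/2$. The value $c=0$ is allowed. Take
\[
a=2e+\varepsilon c+\eta d.
\]
For $j\in\{0,1,2\}$ and $\mu,\nu\in\{0,1\}$, let $W_j^{\mu\nu}(z)$ be the coefficient of $z_2^j\varepsilon^\mu\eta^\nu$ in $U$. By Lemma \ref{L1} these series are rational over $\C(p)$. We have $W_0^{00}=qe$. Each of the other series $W=W_j^{\mu\nu}$ satisfies
\begin{equation}\label{lin}
\Delta_j(\vartheta)W+6(\vartheta+jp)(qL_eW)=-3(\vartheta+jp)\sum W_{j'}^{\mu'\nu'}W_{j''}^{\mu''\nu''}.
\end{equation}
Here the sum runs over the ordered decompositions of $(j,\mu,\nu)$ into two nonzero triples, and
\[
\Delta_j(n)=(n+jp)^3-n-jp^3.
\]
We apply Lemma \ref{L2} with $s=p$, by induction on $j+\mu+\nu$. Part (i) shows that all $W_j^{\mu\nu}$ have finite poles only at $z=-1$.

\emph{Step 1. Growth.} We claim that
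\begin{equation}\label{deg}
\deg W_j^{\mu\nu}\le\nu.
\end{equation}
By \eqref{q} and uniqueness of the series, $W_0^{10}=\frac12(\vartheta q)c$ if $ec=c$, and $W_0^{10}=\frac12qc$ if $ec=c/2$. So \eqref{deg} holds for $j=\nu=0$. In the other cases the right-hand side of \eqref{lin} has degree at most $\nu'+\nu''=\nu$ by induction. The integers $n$ for which $\Delta_j(n)$ vanishes identically in $p$ are $0,\pm1$ for $j=0$ and $0$ for $j=1$. There are none for $j=2$. In the cases that remain these integers do not exceed $\nu$, so part (ii) gives \eqref{deg}.

\emph{Step 2. Regularity.} At $p=p_\pm$ we have $p^2=-3p-1$ and $p^3=8p+3$. Hence
\begin{equation*}\begin{gathered}
\Delta_1(n)=n\bigl[3(n-3)p+n^2-4\bigr],\\
\Delta_2(n)=(n-2)\bigl[6(n-4)p+n^2+2n-9\bigr].
\end{gathered}\end{equation*}
Since $p_\pm$ is irrational, neither bracket vanishes for an integer $n$.

The series $W_0^{\mu\nu}$ do not depend on $p$. The series $W_1^{\mu\nu}$ are regular at $p_\pm$, because their constant terms are $b$ or $0$ and the recursion divides only by $\Delta_1(n)$ with $n\ge1$. For $j=2$ the only integer root is $n=2$, whereas $\deg W_2^{\mu\nu}\le1$. By part (iii) and induction, all $W_2^{\mu\nu}$ are regular at $p_\pm$.

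In particular, the coefficients of $\eta$ and of $\varepsilon\eta$ in $U_{22}$ are regular at $p_+$ and $p_-$. By \eqref{res}, the same coefficients of both expressions in \eqref{JJ} vanish. Thus for $g=e$ and for $g=c$,
\begin{equation}\label{pol}
J(g,d,b;b)=0,\qquad J(b,b,g;d)+J(b,b,d;g)=0\qquad(b,d\in A).
\end{equation}

\emph{Step 3. The identity.} The trilinear map $J(g,d,b;b')$ is symmetric in $d,b$. By the first relation in \eqref{pol} it is skew-symmetric in $b,b'$. Hence it is zero. The second relation now gives $J(b,b,d;g)=0$. So $J$ vanishes whenever one of its arguments is $g$.

For $g=e$ we get $0=J(e,e,b;e)=-(2L_e^3-3L_e^2+L_e)b$, which is \eqref{Peirce}. Therefore $eA$ is the sum of the eigenspaces of $L_e$ with eigenvalues $1$ and $1/2$, and $e(eA)=eA$. Taking $g=c$, we see that $J$ vanishes whenever one argument lies in $eA$. The same then holds for $I$.

\emph{Step 4. The ideal.} For $D=L_eL_d-L_dL_e$, the definition of $J$ gives
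\[
D(ab)-(Da)b-a(Db)=J(d,a,b;e)-J(e,a,b;d)=0\qquad(a,b\in A).
\]
So $D$ is a derivation. The automorphisms $\exp(\tau D)$ permute the idempotents and therefore preserve $I$. Hence $DI\subset I$. For $c\in eA$ we obtain $d(ec)=e(dc)-Dc\in I$. Since $e(eA)=eA$, this means that $d(eA)\subset I$ for all $d$ and $e$.
\end{proof}

The ideal $I$ contains all idempotents. Under condition \eqref{H} we have $I=A$ and $J=0$. So (a) implies (c).

It remains to construct the $N$-soliton solutions. For matrix algebras they are known \cite{Gon}. We give an argument valid for every Jordan algebra, including the exceptional one. It combines the Jordan version of the Miura map \cite{Svi2} with the superposition formula of Wahlquist and Estabrook \cite{WE}.

\begin{proof}[Proof that (c) implies (b)]
We adjoin a unit to $A$. The result is again a Jordan algebra, and the series \eqref{series} does not change. By Lemma \ref{L1} we may take the $k_i$ linearly independent over $\mathbb Q$. Put $\kappa_i=k_i/2$.

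Let $E(U)$ be the left-hand side of \eqref{KdV}, and let $M(f)=f_t+f_{xxx}+6(\kappa^2-f^2)f_x$. Expanding both sides and using $f^2(ff_x)=f(f^2f_x)$, we find
\begin{equation}\label{Miura}
E(\kappa^2\mp f_x-f^2)=\mp(\partial_x\pm2L_f)M(f).
\end{equation}

Suppose that we have a rational series $U$ without constant term such that $E(U)=0$, together with rational series $f_n,\dots,f_N$ such that
\begin{equation}\label{Ric}
f_{i,x}+f_i^2=\kappa_i^2-U,\qquad f_i|_{z_1=\dots=z_N=0}=-\kappa_i.
\end{equation}
For $n=1$ we take $U=0$ and $f_i=\kappa_i(c_iz_i-1)(c_iz_i+1)^{-1}$ with arbitrary $c_i\in A$. We pass from $n$ to $n+1$ by
\begin{equation}\label{BT}
\widetilde U=U+2f_{n,x},\qquad
\widetilde f_i=-f_n+(\kappa_i^2-\kappa_n^2)(f_i-f_n)^{-1}\quad(i>n).
\end{equation}

Let us check that $E(\widetilde U)=0$. By \eqref{Miura} with $\kappa=\kappa_n$, we have $(\partial_x+2L_{f_n})M(f_n)=0$. The series $M(f_n)$ has no terms of degree less than two. A nonzero term $z^{\mathbf l}$ of lowest degree would require $\sum l_ik_i=k_n$, which is impossible. So $M(f_n)=0$, and \eqref{Miura} with the other sign gives $E(\widetilde U)=0$.

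Let us check \eqref{Ric}. Put $\delta=f_i-f_n$, $\gamma=\kappa_i^2-\kappa_n^2$ and $\mathcal P=2L_\delta^2-L_{\delta^2}$. The constant term of $\delta$ is a nonzero scalar, so $g=\delta^{-1}=\mathcal P^{-1}\delta$ is a rational series. The standard rules for Jordan inverses \cite{Jac} are
\[
g_x=-\mathcal P^{-1}\delta_x,\qquad \mathcal P^{-1}1=g^2,\qquad \mathcal P^{-1}\delta^2=1,\qquad \mathcal P^{-1}L_\delta=L_g.
\]
From $\delta_x=\gamma-\delta^2-2\delta f_n$ we get $g_x=1-\gamma g^2+2gf_n$. Hence
\[
\widetilde f_{i,x}+\widetilde f_i^{\,2}=-f_{n,x}+f_n^2+\gamma=\kappa_i^2-\widetilde U.
\]
The constant term of $\widetilde f_i$ is $-\kappa_i$, as required.

After $N$ steps we have a rational solution. To find its term linear in $z_i$, we set the other variables to zero. Initially $f_i=-\kappa_i+k_ic_iz_i+\dots$. Each step $n<i$ multiplies the linear term of $f_i$ by $(k_n+k_i)/(k_n-k_i)$. Step $i$ transfers it to $U$ with the factor $2k_i$. By \eqref{Ric}, each step $n>i$ multiplies the linear term of $U$ by $(k_n+k_i)/(k_n-k_i)$. So the polarizations are
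\[
a_i=2k_i^2c_i\prod_{n\neq i}\frac{k_n+k_i}{k_n-k_i},
\]
and they are arbitrary. By uniqueness, the solution is the series \eqref{series}. This completes the proof of Theorem \ref{T1}.
\end{proof}

\section{Coupled KP systems and the systems by Wazwaz}

For system \eqref{KP} we use \eqref{series} with
\[
z_i=\exp\bigl(k_ix+k_ir_iy-(k_i^3+k_ir_i^2)t\bigr).
\]
The test now requires rationality for all $a_i$ and for all $k_i>0$ and real $r_i$ at which no denominator of the recursion vanishes. By Lemma \ref{L1}, one generic choice again suffices. The choice $r_i=0$ gives the series for \eqref{KdV}.

\begin{theorem}\label{T2}
Under condition \eqref{H}, system \eqref{KP} passes the two-soliton test if and only if $A$ is associative. In this case it passes the $N$-soliton test for every $N$. In particular, the only irreducible system \eqref{KP} with an idempotent that passes the test is the scalar KP equation.
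\end{theorem}

\begin{proof}
Suppose that the two-soliton test is passed. Then \eqref{KdV} passes it too. By Proposition \ref{P1}, $A$ is spanned by vectors $c$ such that $ec=c$ or $ec=c/2$ for some idempotent $e$.

Take $a=2e+\varepsilon c$, $k_1=1$, $r_1=0$, and a fixed transcendental number $k_2=p>0$. The parameter is now $s=r_2^2$. The series $W_j^{\mu0}$ satisfy \eqref{lin} with $\vartheta+jp$ replaced by its square and with
\[
\Delta_j(n)=(n+jp)\bigl[(n+jp)^3-n-jp^3\bigr]-jnps.
\]
Identically in $s$, $\Delta_1(n)$ vanishes only for $n=0$, and $\Delta_2(n)$ never vanishes. As in Step 1 we obtain $\deg W_j^{\mu0}\le0$.

Put $s_0=3(1+p)^2(1+2p)$, so that $\Delta_2(1)=2p(s_0-s)$. At $s=s_0$ the numbers $\Delta_1(n)$ and $\Delta_2(n)$ are polynomials in $p$ with integer coefficients. Their coefficients of $p^4$ are $-6n$ and $12(1-n)$. Hence $\Delta_1(n)\ne0$ for $n\ne0$, and $\Delta_2(n)\neq0$ for $n\neq1$. As in Step 2, all $W_j^{\mu0}$ are regular at $s_0$.

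On the other hand, the recursion gives
\begin{equation*}\begin{gathered}
U_{02}=-\frac{b^2}{p^2},\qquad U_{11}=-\frac{6(1+p)^2\,ab}{p\,[3(1+p)^2-s]},\\
U_{12}=-\frac{3(1+2p)^2}{p\,(s_0-s)}\,(aU_{02}+bU_{11}).
\end{gathered}\end{equation*}
At $s=s_0$ the last factor equals $[b(ab)-ab^2]/p^2$. Its coefficient of $\varepsilon$ must vanish. So $b(bc)=b^2c$, and by linearity this holds for all $b,c\in A$. Linearization gives
\[
b(b'c)+b'(bc)=2c(bb').
\]
This relation and its cyclic permutations show that the three products in it are equal. Thus $A$ is associative.

Conversely, let $A$ be associative. Then $U_{\mathbf n}$ is the coefficient for the scalar KP equation with unit polarizations, multiplied by $a_1^{n_1}\cdots a_N^{n_N}$. The scalar series is a rational function $R(z_1,\dots,z_N)$ whose denominator equals $1$ at the origin \cite{Sat}. Hence $U=R(a_1z_1,\dots,a_Nz_N)$ is rational. Finally, the only simple commutative associative algebra of finite dimension over $\C$ is $\C$.
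\end{proof}

The new part of Theorem \ref{T2} is the necessity of associativity. KP hierarchies over commutative Frobenius algebras were constructed in \cite{SZ}.

Let us return to the systems by Wazwaz. For \eqref{W1} and \eqref{W2} we have
\[
(u,v,w)^2=\bigl(-\tfrac12v(u+w),\;uw,\;uv\bigr).
\]
The vector $e=(1,\sigma,\sigma)$ with $\sigma=(-1\pm i\sqrt7)/2$ is an idempotent. It is one of the reductions found in \cite{Kud}. The linear form $\ell=v-w$ satisfies $\ell(U^2)=-u\,\ell(U)$ and $\ell(e)=0$. Hence $\ell(eU)=-\frac12\ell(U)$, and $L_e$ has the eigenvalue $-1/2$. This contradicts \eqref{Peirce}, so \emph{systems \eqref{W1} and \eqref{W2} fail the two-soliton test}. It also shows that $J\ne0$, so \eqref{W1} has no symmetry of the form (d).

System \eqref{W3} is of Hirota--Satsuma type \cite{HS}. It does not have the form \eqref{KdV}, but the definition of the test and Lemmas \ref{L1} and \ref{L2} still apply. Rescaling $t$ and $v$, we set $\alpha=1$. Take $k_1=1$, $k_2=p$ and the polarizations $(2,0)$ and $(0,1)$. Then $u=q+z_2^2g(z)+\dots$ and $v=z_2f(z)+\dots$, where, with $\Delta_j$ as in section 2,
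\[
\Delta_1(\vartheta)f+3q(\vartheta+p)f=0,\qquad
\Delta_2(\vartheta)g+6(\vartheta+2p)(qg)=3(\vartheta+2p)f^2.
\]
The first equation has the solution
\[
f=1-\frac{2z}{(1+p)(1+z)}.
\]
If the test were passed, $g$ would be rational over $\C(p)$. By Lemma \ref{L2} it would have degree at most $0$ and would be regular at $p_\pm$. But with $\rho=1/(1+p)$ the first coefficients of $g$ satisfy
\[
g_0=\frac1{p^2},\qquad g_1=-\frac2{p^3}-2\rho^3,\qquad
(p^2+3p+1)\,g_2=4(\rho^2+\rho+2g_0-g_1).
\]
At $p_\pm$ we have $\rho^2=\rho+1$ and $1/p=-\rho^2$. The last right-hand side is then $4\rho^3(1-2\rho)\neq0$, and $g_2$ has a pole. So \emph{system \eqref{W3} fails the two-soliton test for every $\alpha\neq0$}. This agrees with the symmetry classification in \cite[Theorem 2]{SS}.

Thus no bilinear form can produce a two-soliton solution with generic parameters for any of the three systems.

\section{Additional examples and a rule for using multi-soliton solutions}

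\emph{Example 1. Almost every system has the solutions found by Wazwaz.} Suppose that $a^2=0$ only for $a=0$. This is a nonempty Zariski open condition on the coefficients of \eqref{KdV}. It implies that an idempotent exists (compare \cite{Roh}). Indeed, the $m$ quadrics $a^2=\tau a$ in the projective space with coordinates $(a:\tau)$ meet transversally at $(0:1)$. By B\'ezout's theorem they have another common point. At this point $\tau\neq0$, and $a/\tau$ is an idempotent.

For $m\ge2$ the failure of \eqref{Jordan} is also an open condition, and it is nonempty by Example 2 with $m-2$ scalar equations added. So almost every system \eqref{KdV} has proportional $N$-soliton solutions for all $N$ and yet is not integrable.

\medskip
\emph{Example 2. One soliton is not enough.} Consider
\begin{equation}\label{HH}
u_t+u_{xxx}+\bigl(3u^2+\tfrac12v^2\bigr)_x=0,\qquad v_t+v_{xxx}+(uv)_x=0.
\end{equation}
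For $e=(1,0)$ and $e'=(0,1)$ we have $e^2=e$, $ee'=e'/6$ and $e'^2=e/6$. A nonzero ideal is invariant under $L_e$, so it contains $e$ or $e'$, and then it contains both. Thus the system is irreducible and satisfies \eqref{H}.

Its travelling waves obey an integrable case of the H\'enon--Heiles system (see \cite{For}). By scaling we take $k=1$. The substitution $u=2(\ln F)_{xx}$, $v=G/F$ turns the travelling wave equations into
\[
(D_x^4-D_x^2)F\cdot F=-\tfrac12G^2,\qquad (D_x^2-1)G\cdot F=0,
\]
where $D_x$ is the Hirota derivative. Comparing powers of $z=e^{x-t}$, we check that
\[
F=1+\beta z-\frac{\gamma^2z^2}{48}\Bigl(1+\frac{\beta z}9\Bigr),\qquad
G=\gamma z\Bigl(1+\frac{\beta z}3\Bigr)
\]
is a solution. Its polarization $(2\beta,\gamma)$ is arbitrary, so \eqref{HH} passes the one-soliton test. But the eigenvalue $1/6$ of $L_e$ violates \eqref{Peirce}. Hence the number two in Theorem \ref{T1} cannot be lowered.

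\medskip
\emph{Example 3. Condition \eqref{H} cannot be omitted.} Consider
\[
u_t+u_{xxx}=0,\qquad v_t+v_{xxx}+3(u^2)_x=0,\qquad w_t+w_{xxx}+3(v^2)_x=0.
\]
Every series \eqref{series} is a polynomial of degree at most four, so all the tests are passed. But for $a=(1,0,0)$ we have $a^2a^2=(0,0,1)$ and $a(a^2a)=0$, so \eqref{Jordan} fails. If we add an independent KdV equation, we get a reducible example which has an idempotent.

\medskip
\emph{Example 4. Hamiltonian systems need no additional condition.} Consider $U_t+U_{xxx}+(\nabla C(U))_x=0$, where $C$ is any real cubic form on the Euclidean space $\mathbb R^m$. Then $\langle ab,c\rangle=\langle a,bc\rangle$. Let $I_0$ be the ideal generated by the real idempotents. Its orthogonal complement is also an ideal. If the product on $I_0^\perp$ were nonzero, a maximum point of $\langle a^2,a\rangle$ on the unit sphere of $I_0^\perp$ would be a multiple of an idempotent, which is impossible.

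So the system splits into linear equations and a system satisfying \eqref{H}. The equivalences in Theorems \ref{T1} and \ref{T2} therefore hold for every cubic form $C$.

\medskip
Two cases are left open. We do not know whether a simple algebra without idempotents can pass the test. For nonlinearities which are not total derivatives, as in \eqref{W3}, our argument gives only a necessary condition. For the systems covered by our theorems, the tenth error formulated in \cite{Kud} has the following positive counterpart.

\medskip
\emph{\textbf{Rule.} To prove that an irreducible system \eqref{KdV} with a KdV soliton is completely integrable, it is necessary and sufficient to find one two-soliton solution that is rational in the exponentials and has generic wave numbers and generic polarizations. For system \eqref{KP}, such a solution is necessary and sufficient for the existence of all $N$-soliton solutions.}

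\end{document}
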